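\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ran}{{\mathcal R}}

\title[Vassiliev's formula for the Teiblum--Turchin cocycle]{A short proof of
Vassiliev's formula for the Teiblum--Turchin cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Vassiliev's combinatorial formula for the mod 2
Teiblum--Turchin class of the space of long knots in $\R^n$, for all $n\ge 3$.

The original proof carries an explicit cycle through every term of the
filtration of the resolved discriminant. We show instead that a class of this
dimension involving at most five points of the knot is determined by its
five-point part, and read this part off the first summand of the formula. The
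only calculation left is a cancellation of fourteen faces.
\end{abstract}

\maketitle

\section{Introduction}

A {\em finite-type cohomology class} of the space of knots in $\R^n$ is the
linking number with a suitable cycle in the {\em discriminant}, the set of maps
that fail to be embeddings \cite{V1}. Such a class is usually specified by its
{\em principal part}, a combination of generalized chord diagrams. To evaluate
it on a family of knots, one wants an explicit chain in the space of maps that
is bounded by the cycle.

For knot invariants, such chains are supplied by the formulas of Polyak and
Viro \cite{PV}, \cite{GPV}. In \cite{V4} Vassiliev found one for the mod 2
{\em Teiblum--Turchin class}, a class of order 3 and dimension $3n-8$ of the
space of long knots. Turchin \cite{T1} applied this formula to the loops
obtained by rotating a knot in $\R^3$ or dragging it along another one. For
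$n=3$, Mortier \cite{M} constructed a different, integer-valued cocycle and
proved that it gives the same class mod 2.

The proof in \cite{V4} descends through the filtration of the resolved
discriminant. It constructs ten spanning chains in the second term, ten in the
first term and five in the space of maps, and computes the boundary of each. We
prove the same theorem without the first twenty chains, in three steps.

{\bf 1. Marking.} We regard the formula as a chain of pairs (configuration of
points, map) and check that its faces cancel outside the discriminant. These
are the cancellations of the last step of \cite{V4}, except that we keep track
of the configuration.

{\bf 2. Lifting.} The boundary of this chain lifts to the part of the
resolution that involves at most five points. No construction is needed,
because we lift along a map with contractible fibres.

{\bf 3. Counting points.} The part involving at most four points has no
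homology in the relevant dimension. So only five-point parts have to be
compared, and on both sides this part is the same single cell.

Filtering by the number of points is Vassiliev's idea \cite{V1}. It underlies
the comparison of his spectral sequence with Sinha's \cite{S}, made by Turchin
\cite{T2} for the initial terms and by Moriya \cite{Mo} for the limit terms; we
do not use these comparisons. The poset argument in Lemma \ref{four} is
classical \cite{F}, \cite{Bj}, and our treatment of colliding points is in the
spirit of Bott and Taubes \cite{BT}. From the theory of knot spaces we take
only the calculation that defines the class (Proposition \ref{known}), which is
also the starting point of \cite{V4}.

\subsection{The result for long knots}

Write a map $f:\R\to\R^n=\R^{n-1}\times\R$ as $f=(g,h)$, where $g$ is the {\em
projection} and $h$ is the {\em height}. A {\em long knot} is a smooth embedding
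that agrees, outside a compact set, with a fixed non-vertical linear embedding
$\ell$. We say that $f(x)$ is {\em above} $f(y)$ if $g(x)=g(y)$ and
$h(x)>h(y)$. Fix a nonzero vector $r\in\R^{n-1}$, the direction ``to the
right''.

\begin{theorem}[Vassiliev \cite{V4}]
\label{main} Let $n\ge3$, and let $Z$ be a generic singular cycle of dimension
$3n-8$ in the space of long knots in $\R^n$. The mod $2$ Teiblum--Turchin class
takes on $Z$ the value equal to the parity of the total number of
configurations of the following three kinds on the knots $f=(g,h)$ of $Z$:

a$)$ $a<b<c<d<e$, with $f(a)$ above $f(d)$, and $f(e)$ above both $f(b)$ and
$f(c)$;

b$)$ $a<b<c<d$, with $f(a)$ above $f(c)$, $f(d)$ above $f(b)$, and $g'(b)$ a
positive multiple of $r$;

c$)$ $a<b<c$, with $f(c)$ above $f(a)$, $f(a)$ above $f(b)$, and
$r=\lambda g'(a)+\mu g'(b)$ for some $\lambda,\mu$ with
$\min(\lambda,\mu)\le0$.
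\end{theorem}

Thus, as in \cite{V4} and \cite{T1}, a point of $Z$ is counted once for each
configuration that it carries. {\em Generic} means that $Z$ is piecewise
smooth, meets conditions a)--c) transversally at interior points of its
simplices, and avoids their degenerations, which have greater codimension.

We describe the class in \S\ref{method} and prove the theorem in
\S\ref{proof}.

\section{Method: resolutions with a bounded number of points}
\label{method}

The symbol $\bar H_*$ denotes Borel--Moore homology. Chains are semialgebraic
with closed supports, and coefficients are in $\Z_2$ unless stated otherwise.

\subsection{Chords and approximations}

We write $\varphi[x_0,\dots,x_k]$ for divided differences. They are symmetric
and continuous in the nodes, and equal $\varphi^{(k)}(x)/k!$ when all nodes
equal $x$. A {\em chord} is an unordered pair $xy$ of points of $\R$, possibly
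equal. A map $f$ {\em respects} it if $f[x,y]=0$, that is, if $f(x)=f(y)$ for
$x\ne y$, or $f'(x)=0$ for $x=y$. The discriminant $\Sigma$ consists of the
maps respecting some chord.

As usual \cite{V1}, we work in an approximating affine space $V$ of large
finite dimension $\omega$. To be definite, let $V$ consist of the maps
$$
\ell(t)+Q(t)/(1+t^2)^M,
$$
where $Q$ is a vector polynomial of degree less than $2M$, and $M$ is large. It
has two properties.
\begin{enumerate}
\item[(I)] Hermite interpolation with any $2M$ nodes is solvable in $V$.
\item[(II)] If $f$ ranges over a bounded subset of $V$, then the chords with
$g[x,y]=0$ range over a bounded set.
\end{enumerate}
Property (II) holds because $f-\ell$ and its derivative tend to zero at
infinity and $\ell$ is not vertical. Allowing knots that are only asymptotic to
$\ell$ in this sense does not change the weak homotopy type of the space of
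knots.

After the substitution $t=\tan(\theta/2)$, the differences $f-\ell$ become the
trigonometric polynomials of degree at most $M$ vanishing at $\theta=\pi$. So
any cycle of long knots can be approximated, with any number of derivatives, by
a cycle in some $V\sm\Sigma$. The count in Theorem \ref{main} does not change
under a small perturbation of a generic cycle. Hence it suffices to consider
cycles in $V\sm\Sigma$.

\subsection{The resolution and the class}

Embed the space of chords polynomially in a Euclidean space so that any $42$
distinct chords have affinely independent images. (Six points carry $21$
chords.) For $k\le6$, let $\sigma_k$ be the space of pairs $(\xi,f)$, where
$f\in V$ and $\xi$ is a convex combination of chords that are respected by $f$
and have {\em at most $k$ endpoints in total}. This is a closed part of
Vassiliev's simplicial resolution of $\Sigma$. By (II), the projection
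$\pi:\sigma_k\to\Sigma$ is proper.

The chords of $\xi$ with positive weights form a graph, possibly with loops, on
points $t_1<\dots<t_j$, which we label $1,\dots,j$. The pairs $(\xi,f)$ with a
given graph form an open cell, which we denote by the list of edges, for
example $[14,25,35]$.

The {\em rank} of a set of chords is the dimension of the span of the
functionals $\varphi\mapsto\varphi[x,y]$ on scalar functions. Its {\em closure}
is the set of all chords whose functionals lie in this span; the closure has
the same endpoints. By (I), the maps respecting a set of rank $p$ form an
affine subspace of codimension $pn$. The term $F_p$ of Vassiliev's filtration
consists of the pairs whose graph has rank at most $p$. It is closed, and
$F_2\subset\sigma_4$, $F_3\subset\sigma_6$. Mod 2, the cellular complex of
$F_p\sm F_{p-1}$ depends on $n$ and $\omega$ only through a shift of
dimensions. Put
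$$
D=\omega-3n+7 .
$$

\begin{proposition}[see \cite{V1}, \cite{V2}, \cite{V3}]
\label{known} Let $n\ge3$.

{\rm (i)} The group $\bar H_i(F_2;\Z)$ is $\Z$ for $i=\omega-2n+5$ and zero for
all other $i$.

{\rm (ii)} The group $\bar H_i(F_3\sm F_2;\Z)$ is $\Z$ for $i=D,D+1$ and zero
for all other $i$.

{\rm (iii)} For even $n$, the group $\bar H_D(F_3\sm F_2;\Z)$ is generated by
the sum of the suitably oriented cells $[14,25,35]$ and $[13,14,24,34]$.
\end{proposition}

For odd $n$, part (ii) is due to Teiblum and Turchin. By (i), the homology of
$F_2$ vanishes in dimensions $D$ and $D-1$, over both $\Z$ and $\Z_2$.
Therefore
$$
\bar H_D(F_3;\Z)\simeq\bar H_D(F_3\sm F_2;\Z)\simeq\Z .
$$
The {\em Teiblum--Turchin class} is the linking number with the image under
$\pi$ of a generator of this group. Its dimension is $\omega-D-1=3n-8$. It is
compatible with enlarging $V$, since by (I) the smaller space is transversal to
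all the cells. We denote by $\tau$ the mod 2 reduction of the generator.

\subsection{Five points determine the class}

\begin{lemma}
\label{four} $\bar H_D(\sigma_4)=0$. Consequently, the restriction
$\bar H_D(\sigma_5)\to\bar H_D(\sigma_5\sm\sigma_4)$ is injective.
\end{lemma}

\begin{proof}
Since $\bar H_D(F_2)=0$, it is enough to show that $\bar H_D(\sigma_4\sm
F_2)=0$. Divide $\sigma_4\sm F_2$ into pieces according to the closure $G$ of
the graph of $\xi$. If $G$ has $k\le4$ vertices and rank $p\ge3$, the piece is
homeomorphic to
$$
\R^k\times\R^{\omega-pn}\times(\Delta\sm\Delta').
$$
Here $\Delta$ is the simplex whose vertices are the edges of $G$, and $\Delta'$
is the union of its faces of rank less than $p$. The pieces with $k+p\le j$
form a closed set, in which each piece with $k+p=j$ is open. So it suffices to
treat one piece.

Taking the closure is a monotone idempotent self-map of the poset of faces of
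$\Delta'$, and it can only enlarge a face. Hence it is a homotopy equivalence
onto its image \cite{Bj}. The image is the poset of closed sets of ranks
$1,\dots,p-1$, whose order complex has dimension $p-2$. Thus $\bar
H_i(\Delta\sm\Delta')=H_i(\Delta,\Delta')$ vanishes for $i>p-1$, and the piece
has no homology above the dimension
$$
k+(\omega-pn)+(p-1)=\omega-p(n-1)+k-1\le D-1 .
$$
The second assertion follows from the exact sequence of the pair
$(\sigma_5,\sigma_4)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

\subsection{The five-point part of the class}
\label{principal}

By Proposition \ref{known}(ii), $\bar H_D(F_3\sm F_2)=\Z_2$, and $\tau$
restricts to the nonzero element. The mod 2 complex does not depend on $n$, so
by (iii) this element is represented, for every $n$, by
$$
T=[14,25,35]+[13,14,24,34].
$$
The boundary of $T$ lies in $F_2$, where it bounds a chain $T'$ because $\bar
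H_{D-1}(F_2)=0$. The cycle $T+T'$ represents $\tau$ because $\bar H_D(F_2)=0$.
It lies in $\sigma_5$, and from now on $\tau$ denotes its class in $\bar
H_D(\sigma_5)$. Since $F_2\subset\sigma_4$,
\begin{equation}
\label{top} \tau|_{\sigma_5\sm\sigma_4}=[14,25,35].
\end{equation}

\subsection{The formula as a chain of marked maps}
\label{marked}

Let $\Ran$ be the space of nonempty subsets $P\subset\R$ with at most five
elements. It is the quotient of $\R^5$ by a proper semialgebraic equivalence
relation, so it is a locally compact semialgebraic set \cite{Bru}. Let
$A,B,C\subset\Ran\times V$ be the closures of the sets of pairs $(P,f)$ in
which $P$ is a configuration of kind a), b), c) for $f$. By (II) they are
proper over $V$. Put $X=A+B+C$, and consider the closed set
$$
Y=\{(P,f): f\mbox{ respects a chord with endpoints in }P\}.
$$

\begin{lemma}
\label{cycle} The chain $X$ has dimension $D+1$, and its boundary lies in $Y$.
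\end{lemma}

The proof occupies \S\S\ref{marked}--\ref{cancel}, where we work in the
complement of $Y$. The three conditions can be written as follows:
$$
\begin{array}{lll}
A: & g[a,d]=g[b,c]=g[b,c,e]=0, & h[a,d]<0<h[b,e],\ h[c,e];\\[2pt]
B: & g[a,c]=g[b,d]=0,\ \ g'(b)=sr, & h[a,c]<0<h[b,d];\\[2pt]
C: & g[a,b]=g[a,c]=0,\ \ \lambda g'(a)+\mu g'(b)=sr, & h[a,b]<0<h[a,c].
\end{array}
$$
Here $s\ge0$, and $(\lambda,\mu)$ runs over the arc $\min(\lambda,\mu)\le0$ of
the unit circle. The extra parameters are determined by a generic pair $(P,f)$;
in the case of $C$ this is because $g'(a)$ and $g'(b)$ are generically
independent.

On every chord that occurs in an inequality we have $g[x,y]=0$. If the
inequality became an equality, we would be in $Y$. So the inequalities stay
strict in all limits and contribute no boundary. In particular, {\em a chord
with $h[x,y]<0$ cannot merge with a chord with $h[x,y]>0$}.

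In each case there remain three equations with values in $\R^{n-1}$, depending
on five real parameters. By (I), the dimension is therefore
$\omega-3(n-1)+5=D+1$. Now allow the points to collide. Wherever the three
functionals on the left-hand sides stay independent, the solutions form an
affine bundle over the domain of parameters. There the boundary is the sum of
the restrictions of this bundle to the facets of the domain. A set given by
three independent equations with only three parameters has dimension $D-1$ and
is {\em negligible}.

\subsection{Degenerate collisions}
\label{collisions}

We now examine the collisions at which independence fails. We use the following
consequence of Newton's interpolation formula:
\begin{equation}
\label{newton}
\begin{split}
g[y_1,y_2]-g[x_1,x_2]={}&(y_1+y_2-x_1-x_2)\,g[x_1,x_2,y_1]\\
&+(y_2-x_1)(y_2-x_2)\,g[x_1,x_2,y_1,y_2].
\end{split}
\end{equation}

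{\bf The chain $A$.} The functionals are dependent only if $\{a,d\}$ is
contained in $\{b,c,e\}$, counting multiplicities. This means that $a=b$ and
$d\in\{c,e\}$. The case $a=b$, $d=e$ is a forbidden merger, so let $a=b$ and
$c=d<e$.

Near such a point with $b<c$, put $(b-a,d-c)=\rho(\lambda,\mu)$, where
$\rho\ge0$ and $(\lambda,\mu)$ lies on the arc $\lambda,\mu\ge0$ of the unit
circle. Since $g(b)=g(c)$, the equation $g[a,d]=0$ can be replaced by
$$
\lambda g[a,b]+\mu g[c,d]=0 .
$$
The new system stays independent at $\rho=0$, and we get one new facet $A^*$.

Suppose that $a=b=c=d<e$ in the limit. Before the collision, (\ref{newton})
applied to $g[a,d]-g[b,c]=0$ shows that $g[a,b,c]$ and $g[a,b,c,d]$ are
linearly dependent. So in the limit $g(a)=g(e)$, $g'(a)=0$, and $\alpha
g''(a)+\beta g'''(a)=0$ for some ratio $(\alpha:\beta)$. This set is
negligible.

{\bf The chain $B$.} The chords $ac$, $bd$, $bb$ are dependent only if two of
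them coincide. The merger of $ac$ and $bd$ is forbidden, which leaves two
cases.

Suppose that $a<b=c=d$ in the limit. Before the collision we have
$g'(b)=(b-d)\,g[b,b,d]$. So in the limit $g(a)=g(b)$, $g'(b)=0$, and
$g''(b)\in\R r$. This set is negligible.

Near $a=b=c<d$, formula (\ref{newton}) and the equation $g[a,c]=0$ give
$$
g'(b)=(2b-a-c)\,g[a,b,c]-(b-a)(c-b)\,g[a,b,b,c].
$$
The map $(u,v)\mapsto(u-v,-uv)$ is a homeomorphism of the quadrant $u,v\ge0$
onto the closed lower half-plane. So we may replace the parameters $b-a$ and
$c-b$ by the two coefficients in this formula. Write these as
$\rho(\alpha,\beta)$, where $\rho\ge0$ and $(\alpha,\beta)$ lies on the unit
circle. After rescaling $s$, the third equation becomes
\begin{equation}
\label{bstar} \alpha\,g[a,b,c]+\beta\,g[a,b,b,c]=sr,\qquad \beta\le0 .
\end{equation}
The system stays independent at $\rho=0$, and we get one new facet $B^*$.

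{\bf The chain $C$.} The collision $b=c$ is a forbidden merger. Near $a=b<c$,
put $\delta=b-a$. Since $g[a,b]=0$,
$$
g'(a)=-\delta\,g[a,a,b],\qquad g'(b)=\delta\,g[a,a,b]+\delta^2g[a,a,b,b].
$$
Set $\alpha=\delta(\mu-\lambda)$ and $\beta=\delta^2\mu$. Then $\mu\le0$ means
$\beta\le0$, and $\lambda\le0$ means $\beta\le\delta\alpha$. Rescale
$(\alpha,\beta,s)$ so that $(\alpha,\beta)$ lies on the unit circle. The third
equation becomes
\begin{equation}
\label{cstar} \alpha\,g[a,a,b]+\beta\,g[a,a,b,b]=sr,\qquad
\beta\le\max(0,\delta\alpha).
\end{equation}
The system stays independent at $\delta=0$, and we get one new facet $C^*$.

\subsection{Cancellation of the faces}
\label{cancel}

Away from $Y$ and negligible sets, each of $A$, $B$, $C$ is now the proper
image of a manifold with boundary. Table \ref{faces} lists all their facets:
five for $A$, five for $B$ and four for $C$. The points of $P$ are renamed in
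increasing order, and $x\succ y$ stands for $h(x)>h(y)$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|l|l|}
\hline
 & Facets & Projection & Heights\\
\hline
\multicolumn{4}{|c|}{Four points $w<x<y<z$ with $g(w)=g(y)$, $g(x)=g(z)$}\\
\hline
1 & $A_{a=b}$ & $g(w)=g(x)$ & $z\succ x$, \ $z\succ w\succ y$\\
2 & $A_{d=e}$ & $g(w)=g(x)$ & $z\succ x$, \ $w\succ z\succ y$\\
3 & $A_{c=d}$ & $g(w)=g(x)$ & $z\succ x$, \ $w\succ y$, \ $z\succ y$\\
4 & $A_{b=c}$, \ $B_{s=0}$ & $g'(x)=0$ & $z\succ x$, \ $w\succ y$\\
\hline
\multicolumn{4}{|c|}{Three points $x<y<z$ with $g(x)=g(y)=g(z)$}\\
\hline
5 & $C_{(\lambda,\mu)=(0,1)}$ & $g'(y)=sr$ & $z\succ x\succ y$\\
6 & $B_{c=d}$ & $g'(y)=sr$ & $x\succ z\succ y$\\
7 & $B_{b=c}$ & $g'(y)=sr$ & $x\succ y$, \ $z\succ y$\\
8 & $B_{a=b}$, \ $C_{(\lambda,\mu)=(1,0)}$ & $g'(x)=sr$ & $z\succ x\succ y$\\
9 & $A^*$, \ $C_{s=0}$ & $\lambda g'(x)+\mu g'(y)=0$, \ $\lambda,\mu\ge0$
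 & $z\succ x\succ y$\\
\hline
\multicolumn{4}{|c|}{Two points $x<y$ with $g(x)=g(y)$, $g'(x)=0$}\\
\hline
10 & $B^*$, \ $C^*$ & $\frac{\alpha}{2}g''(x)+\frac{\beta}{6}g'''(x)=sr$, \
$\beta\le0$ & $h'(x)<0$, \ $y\succ x$\\
\hline
\end{tabular}
\medskip
\caption{The faces of $X$} \label{faces}
\end{table}

Every entry is obtained by substitution; for row 10 use (\ref{bstar}) and
(\ref{cstar}). Only the facet $C_{s=0}$ needs a comment. Its equation $\lambda
g'(x)+\mu g'(y)=0$ is invariant under $(\lambda,\mu)\mapsto(-\lambda,-\mu)$. So
the two quarters of the circle on which $\lambda\mu\le0$ cancel each other, and
the quarter $\lambda,\mu\le0$ gives the chain in row 9.

Rows 4, 8, 9 and 10 each occur twice. Row 3 is the sum of rows 1 and 2,
according to which of $f(w)$ and $f(z)$ is higher; if their heights are equal,
we are in $Y$. In the same way, row 7 is the sum of rows 5 and 6. So all the
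faces cancel, and Lemma \ref{cycle} is proved. \quad $\square$

\subsection{Lifting the boundary to the resolution}

By Lemma \ref{cycle}, $\partial X$ is a $D$-dimensional cycle in the set
$S=Y\cap(A\cup B\cup C)$. Let $\hat S$ be the space of triples $(P,f,\xi)$,
where $(P,f)\in S$ and $\xi$ is a convex combination of chords that are
respected by $f$ and have endpoints in $P$.

The projection $\hat S\to S$ is proper, and its fibres are nonempty simplices.
By the Vietoris--Begle theorem \cite{Bre}, such a map induces an isomorphism in
Borel--Moore homology, and so does its restriction over any open subset. Let
$\eta\in\bar H_D(\hat S)$ be the class that projects to $[\partial X]$.
Forgetting $P$ gives a map $q:\hat S\to\sigma_5$, which is proper because both
spaces are proper over $V$.

\begin{lemma}
\label{lift} $q_*\eta=\tau$ in $\bar H_D(\sigma_5)$.
\end{lemma}

\begin{proof}
By Lemma \ref{four} and (\ref{top}), it suffices to show that $q_*\eta$
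restricts to the cell $[14,25,35]$ on $\sigma_5\sm\sigma_4$. The preimage of
this open set under $q$ lies in the open part where $P$ has five points, so we
compute $\eta$ there.

On this part $B$ and $C$ are empty. By (I), the height differences
$$
u_1=h(a)-h(d),\qquad u_2=h(e)-h(b),\qquad u_3=h(e)-h(c)
$$
are independent coordinates on $A$. So here $A\simeq E\times\R_{\ge0}^3$, where
$E$ is the manifold of pairs $(P,f)$ such that $f$ respects $ad$, $be$ and
$ce$. Thus $\partial X=E\times\partial\R_{\ge0}^3$. Put
$$
\Lambda=\{(u,\theta)\in\R_{\ge0}^3\times\R_{\ge0}^3:\
\theta_1+\theta_2+\theta_3=1,\ \ u_i\theta_i=0\mbox{ for all }i\}.
$$
This is a triangle with three half-strips and three quadrants attached, and it
is homeomorphic to $\R^2$. Indeed, $(u,\theta)\mapsto u-\theta$ identifies
$\Lambda$ with the set of vectors whose negative coordinates add up to $-1$,
and every line parallel to $(1,1,1)$ meets this set exactly once.

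Embed $E\times\Lambda$ in $\hat S$ by setting
$$
\xi=\theta_1\cdot ad+\theta_2\cdot be+\theta_3\cdot ce .
$$
We obtain a cycle in the five-point part of $\hat S$. It projects to $\partial
X$, since $\Lambda\to\partial\R^3_{\ge0}$ is proper and is one-to-one over the
open facets of the octant. By the Vietoris--Begle isomorphism, this cycle
represents the restriction of $\eta$.

Each of the points $a,b,c$ belongs to only one of the three chords. So $\xi$
has five endpoints exactly when all $\theta_i$ are positive, and then $u=0$.
This part of $E\times\Lambda$ is the product of $E$ and an open triangle, and
$q$ maps it homeomorphically onto the cell $[14,25,35]$.
\end{proof}

Let $\mathrm{pr}:\Ran\times V\to V$ be the projection. By Lemma \ref{lift},
$$
\pi_*\tau=\pi_*q_*\eta=[\partial\,\mathrm{pr}_*X]\quad\mbox{in }\bar
H_D(\Sigma).
$$
Hence the linking number of a cycle $Z\subset V\sm\Sigma$ with $\pi_*\tau$
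equals its intersection index with $\mathrm{pr}_*X$. For generic $Z$, this
index is the parity of the number of configurations of kinds a), b) and c) on
the knots of $Z$. Theorem \ref{main} is proved. \quad $\square$

\subsection{A problem}

The proof of Lemma \ref{four} is valid over $\Z$. Can $A$, $B$ and $C$, or
modifications of them, be oriented so that their faces cancel over $\Z$? The
argument of Lemma \ref{lift} would then reduce the search for an integer
formula, proposed in \cite{V4}, to a comparison of five-point parts.

\end{document}
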